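# Which Social Networks Guarantee an Equilibrium?

Claude

*Autonomous unpublished manuscript*

## Abstract

In the social network games of Simon and Apt the agents choose among competing products and benefit from agreeing with their neighbours in a directed graph. These games need not have a pure Nash equilibrium, and its existence has so far been established only for particular classes of graphs.

We determine exactly which graphs guarantee an equilibrium. There is a single obstruction: a directed cycle reached from the source nodes along three disjoint paths. It can be detected in polynomial time. In its absence an equilibrium can be computed in polynomial time, and it can be reached from the state of no adoption with each agent moving at most once. The existence theorem holds for arbitrary payoffs that increase with the set of agreeing neighbours.

We also determine the graphs that guarantee the finite improvement property (FIP). Finally, we solve the open problem of Simon and Apt by proving that deciding the FIP is PSPACE-complete when the graph is a simple cycle.

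## 1 Introduction

### 1.1 Background

In a threshold model [7] an agent adopts a product once enough of its neighbours have done so. Apt and Markakis [1] extended this model to several competing products, and Simon and Apt [14] turned it into a strategic game. These games have the *join the crowd* property: an agent never loses when others switch to its product.

With two products this property gives a monotone system, and a pure Nash equilibrium exists. With three products it does not. In [14] a directed triangle fed by three source nodes is shown to have no equilibrium, and the existence problem is shown to be NP-complete.

### 1.2 Motivation

Who listens to whom is often observable, while weights and thresholds are not. So one would like to know what the graph alone guarantees. In [14] this question is studied for acyclic graphs, simple cycles and graphs without source nodes, and other graphs are left for further research. We answer it for all graphs, both for the existence of equilibria and for the termination of all improvement paths.

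### 1.3 Related work

The closest work is [14]. Besides the three classes above, it establishes existence when there are two products such that every source node offers one of them. All these results on the existence of an equilibrium follow from Theorem 2. Existence for two alternatives under positive externalities goes back at least to [9].

Variants in which agents cannot abstain were studied in [2, 3]. In [3] short improvement paths are constructed for acyclic graphs, certain cycles and chains of cycles. Those results concern a different model and are not implied by ours. Kleer and Schäfer [8] characterize the rules for sharing edge weights that guarantee equilibria in coordination games. Graphs that guarantee equilibria have been studied for congestion games [10] and for two-action games with strategic substitutes [12]. PSPACE-completeness of convergence is known for other dynamics, notably for routing [6].

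Two ingredients of our existence proof have precedents. Lemma 3 uses an alternating fixed point, as in logic programming [15]. Lemma 5 absorbs a part of the graph into one node, in the spirit of backward induction on trees [4].

### 1.4 Plan of the paper and summary of the results

Section 2 contains the definitions. In Section 3 we prove the main result: a graph guarantees a Nash equilibrium iff it contains no *tripod*. Section 4 lists some consequences. In Section 5 we show that a graph guarantees the FIP iff all its cycles have length two. In Section 6 we prove that deciding the FIP of a given game on a simple cycle is PSPACE-complete. Section 7 concludes.

## 2 Preliminaries

### 2.1 Graphs

Graphs are finite, directed and without self loops. Paths and cycles are directed and simple. A path may consist of one node and a cycle of two. *Disjoint* means node-disjoint. In a graph $G=(V,E)$ with $n$ nodes, the *neighbours* of $i$ form the set $N(i)=\{j: j\to i\}$. A *source node* has no neighbours.

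A *leg* of a cycle is a path that meets the cycle exactly in its last node. A ***tripod*** is a cycle with three disjoint legs that start at source nodes.

Fix a set $R$ of nodes. The *rank* $\rho(X)$ of a set $X$ is the maximum number of disjoint paths from $R$ to $X$. By Menger's theorem it equals the minimum number of nodes meeting all such paths. It is the rank function of a matroid, a strict gammoid [13, Section 2.4]. So $\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y)$, and in particular

$$\rho(X)\le2,\quad \rho(Y)\le 2,\quad \rho(X\cap Y)\ge 2\quad\Longrightarrow\quad\rho(X\cup Y)\le2.\tag{1}$$

### 2.2 Social network games

A *network* on $G$ consists of:

- weights $w_{ji}\ge0$ on the edges, with $\sum_{j\in N(i)}w_{ji}\le1$;
- a finite set $\mathcal P$ of products, and a non-empty set $P(i)\subseteq\mathcal P$ for each node $i$;
- thresholds $\theta(i,t)\in(0,1]$ for $t\in P(i)$.

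In the associated ***social network game*** player $i$ chooses $s_i\in P(i)\cup\{t_0\}$. The strategy $t_0$ stands for abstaining and pays $0$. Write $A_t(s)=\{j:s_j=t\}$. A product $t\in P(i)$ pays a constant $c_0>0$ if $i$ is a source node, and otherwise it pays

$$\sum_{j\in N(i)\cap A_t(s)}w_{ji}-\theta(i,t).$$

Nash equilibria are always pure. An *improvement path* is a maximal sequence of joint strategies in which each step is a strictly profitable deviation by one player. A game has the ***FIP*** if all improvement paths are finite. It has the ***FBRP*** if all those in which every deviation is to a best response are finite [11].

### 2.3 Crowd games

Our induction needs a larger class of games. A ***crowd game*** on $G$ is given by *values* $u_i(t,X)\ge0$, where $t\in\mathcal P$ and $X\subseteq V$. They depend on $X$ only through $X\cap N(i)$ and are weakly increasing in $X$. Each player may choose $t_0$, which pays $0$, or any product $t$, which pays $u_i(t,A_t(s))$.

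Node $i$ is a ***seed*** of $t$ if $u_i(t,\emptyset)>0$. A ***rainbow tripod*** is a cycle with three disjoint legs that start, respectively, at seeds of three different products.

A joint strategy $s$ is ***grounded*** if each set $A_t(s)$, $t\in\mathcal P$, can be ordered so that every member $i$ has $u_i(t,X)>0$, where $X$ is the set of earlier members. Then each member is a seed of $t$ or has an earlier neighbour. So it is reachable within $A_t(s)$ from a seed of $t$.

A social network game becomes a crowd game if we replace negative payoffs by $0$ and give unavailable products the value $0$. The seeds are then the source nodes. A grounded equilibrium of this crowd game is an equilibrium of the original game. It is reached from $(t_0,\dots,t_0)$ by letting the adopters move in the given orders.

A crowd game is *normal* if each node is a seed of at most one product. To *normalize* a game, choose for each seed $i$ a product $f$ maximizing $u_i(f,\emptyset)$. For every $t\ne f$, reset $u_i(t,X)$ to $0$ when $X\cap N(i)=\emptyset$. This creates no new seeds. A grounded equilibrium of the normalized game is also one of the original game. Indeed, the payoffs of the adopters are positive and hence were not reset, and every reset value was at most $u_i(f,\emptyset)$, which $i$ can still secure.

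## 3 Nash equilibria: general case

Our main result is the following.

**Theorem 1.** *For a graph $G$ the following are equivalent.*

1. *Every social network game on $G$ has a Nash equilibrium.*
2. *Every social network game on $G$ with three products, positive weights and a constant threshold has a Nash equilibrium.*
3. *$G$ contains no tripod.*

*If they hold, then for every such game one can compute in polynomial time an improvement path from $(t_0,\dots,t_0)$ to an equilibrium in which each player moves at most once.*

We derive it from a more general statement.

**Theorem 2.** *Every crowd game without a rainbow tripod has a grounded Nash equilibrium. Given the graph and an oracle for the values, one can be computed in time polynomial in $n$ and $|\mathcal P|$.*

The proof requires three lemmas. The first handles two products. The other two show that a strongly connected game with more products can be made smaller.

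### 3.1 Two products

**Lemma 3.** *If at most two products have seeds, then a grounded equilibrium exists and can be computed in polynomial time.*

*Proof.* Suppose no product other than $a$ and $b$ has a seed, adding a worthless product if necessary. Let $\Gamma_a(B)$ and $\Gamma_b(A)$ be the least fixed points of the monotone maps

$$A\mapsto\{i: u_i(a,A)>0,\ u_i(a,A)\ge u_i(b,B)\},\qquad B\mapsto\{i:u_i(b,B)>u_i(a,A)\},$$

respectively. Both $\Gamma_a$ and $\Gamma_b$ reverse inclusion, so $\Gamma_b\circ\Gamma_a$ is monotone. Iterating it from $\emptyset$ gives a fixed point $B$. Put $A=\Gamma_a(B)$.

The sets $A$ and $B$ are disjoint. Assign $a$ to $A$, $b$ to $B$ and $t_0$ to the rest. All other products have value $0$ for everybody, and for the abstaining players so do $a$ and $b$. Hence this is an equilibrium. It is grounded, as we can order $A$ and $B$ by the stage at which their members enter the least fixed points. Each iteration stabilizes within $n$ steps. ∎

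### 3.2 Reducible pairs

Let $x$ be a node and $\emptyset\neq D\subseteq V\setminus\{x\}$. We call $(x,D)$ ***reducible*** if every edge entering $D$ from outside starts at $x$, and one of the following holds.

- **Type I.** $D$ contains no seeds.
- **Type II.** At most one product has seeds in $D$, and every edge leaving $D$ ends at $x$.

**Lemma 4.** *Consider a normal crowd game on a strongly connected graph. If it has no rainbow tripod and at least three products have seeds, then it has a reducible pair, which can be found in polynomial time.*

*Proof.* For each product that has seeds add a new node, its *root*, with edges to these seeds. Take ranks with respect to the set $R$ of roots. By normality $\rho(V)\ge3$. Every cycle has rank at most $2$, since there is no rainbow tripod.

*Case 1. Some two nodes $y,z\in V$ have $\rho(\{y,z\})\le1$.*

Then one node $x$ meets all paths from $R$ to $\{y,z\}$. It is not a root, since every root has a path to $y$ avoiding the other roots. Let $D$ consist of the nodes of $V\setminus\{x\}$ that are unreachable from $R$ once $x$ is deleted. It contains $y$ or $z$, and $(x,D)$ is of type I.

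*Case 2. Every two nodes of $V$ have rank $2$.*

Let $B$ be an end block of the undirected graph underlying $G$, that is, a block containing at most one cut node. A path between two nodes of a block stays in it, so $G[B]$ is strongly connected. We claim that $\rho(B)\le2$.

Take a maximal set $F\subseteq B$ such that $|F|\ge2$, $G[F]$ is strongly connected and $\rho(F)\le2$. It exists because every cycle in $G[B]$ qualifies.

No path between two distinct nodes of $F$ has a non-empty interior contained in $B\setminus F$. Otherwise we could close it within $F$ to a cycle $C$ sharing at least two nodes with $F$. By (1) we would get $\rho(F\cup C)\le2$, contrary to maximality.

Suppose that $z\in B\setminus F$. Consider the paths in $G[B]$ from $F$ to $z$, and from $z$ to $F$, that meet $F$ only once. Both kinds exist. By the previous paragraph all of them meet $F$ in the same node, which we call $\pi(z)$. It follows that $\pi$ takes the same value at both ends of an edge within $B\setminus F$. Also, an edge between $z$ and $F$ must have $\pi(z)$ as its other end. So $\pi(z)$ separates $z$ from the rest of $F$ in the undirected graph on $B$. This is impossible in a block. Hence $F=B$, which proves the claim.

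As $\rho(V)\ge3$, we have $B\ne V$. So $B$ contains exactly one cut node $x$, and no edge joins $D=B\setminus\{x\}$ with $V\setminus B$.

Suppose that $y,z\in D$ are seeds of different products. Take a seed of a third product and a shortest path from it to $B$. This path is trivial or ends at $x$, so it avoids $y$ and $z$. Then $\rho(B)\ge3$, a contradiction. Hence $(x,D)$ is of type II.

Only minimum cuts and a block decomposition need to be computed. ∎

### 3.3 Contraction

To *contract* $D$ into $x$ means to delete $D$ and add an edge $x\to i$ for every node $i\notin D\cup\{x\}$ that had a neighbour in $D$.

**Lemma 5.** *Let $(x,D)$ be a reducible pair in a crowd game on a strongly connected graph without a rainbow tripod. Then there is a crowd game on the contracted graph that has no rainbow tripod, and each of whose grounded equilibria extends to a grounded equilibrium of the original game.*

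*Proof.* Fix a product $a$ such that no other product has a seed in $D$.

*The local games.* For $c\in\mathcal P\cup\{t_0\}$ consider the game on $D$ in which $x$ is fixed at $c$. Its values are $u_i(t,X\cup\{x\})$ for $t=c$ and $u_i(t,X)$ for $t\ne c$. Only $a$ and $c$ can have seeds in it. So Lemma 3 gives a grounded equilibrium $e^c$.

For a product $t$ put $Y_t=A_t(e^t)$ and $Z_t=A_t(e^{t_0})$. We claim that

$$A_t(e^c)\subseteq Z_t\subseteq Y_t\qquad\text{whenever }c\ne t.\tag{2}$$

For $t\ne a$ the first two sets are empty, by groundedness. Let $t=a$. In $e^{t_0}$ everybody outside $Z_a$ abstains, so every $i\in D$ with $u_i(a,Z_a)>0$ lies in $Z_a$. Induction along the order of $A_a(e^c)$ gives the first inclusion. Similarly every $i\in D$ with $u_i(a,Y_a\cup\{x\})>0$ lies in $Y_a$, and induction along the order of $Z_a$ gives the second.

*The contracted game.* For $X\subseteq V\setminus D$ and $i\notin D\cup\{x\}$ define

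$$u'_i(t,X)=\begin{cases}u_i(t,X\cup Y_t)&\text{if }x\in X,\\ u_i(t,X)&\text{otherwise,}\end{cases}
\qquad
u'_x(t,X)=\begin{cases}u_x(t,X\cup Y_t)&\text{if }u_x(t,X\cup Z_t)>0,\\0&\text{otherwise.}\end{cases}$$

This is a crowd game on the contracted graph. Informally, $x$ anticipates the following it would attract in $D$, but only for products that it could adopt without that following.

*There is no rainbow tripod.* Suppose the contracted game has one.

In type I all sets $Z_t$ are empty, so there are no new seeds. The rainbow tripod uses at most one edge leaving $x$. By strong connectivity each node of $D$ is reachable from $x$ within $D\cup\{x\}$. So if this edge is new, we can replace it by a path through $D$.

In type II there are no new edges, and the only possible new seed is $x$, for the product $a$. If it occurs, then $D$ contains a seed of $a$, from which a path within $D\cup\{x\}$ leads to $x$. If the leg for $a$ starts at $x$, we prefix it with this path.

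In both cases we obtain a rainbow tripod of the original game, a contradiction.

*Equilibria extend.* Let $s'$ be a grounded equilibrium of the contracted game. Put $c=s'_x$ and $s=(s',e^c)$.

The players in $D$ play best responses by the choice of $e^c$. A player outside $D\cup\{x\}$ has the same value for each product in $s$ as in $s'$. In type II this holds because it has no neighbour in $D$. In type I it holds because $c$ is the only product that can occur in $e^c$.

Consider $x$. If $c$ is a product, then $u'_x(c,A_c(s'))>0$ by groundedness, so this value equals $u_x(c,A_c(s))$. Hence $x$ has the same payoff in $s$ and $s'$, also when $c=t_0$. For every product $t\ne c$ we have, by (2),

$$u_x(t,A_t(s))\le u_x(t,A_t(s')\cup Z_t)\le u'_x(t,A_t(s')).$$

So $x$ plays a best response too.

Finally, $s$ is grounded. For $t\ne c$ list first $A_t(e^c)$ and then $A_t(s')$. If $c$ is a product, list $Z_c$, then $A_c(s')$ up to and including $x$, then $Y_c\setminus Z_c$, and then the rest of $A_c(s')$. Within each part keep the order inherited from $e^{t_0}$, $e^c$ or $s'$. By the definition of $u'$ and monotonicity, every node has a positive value given the nodes before it. ∎

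### 3.4 Proofs of the theorems

*Proof of Theorem 2.* We use induction on $n$. Normalize the game. If at most two products have seeds, apply Lemma 3. Otherwise, if the graph is strongly connected, apply Lemmas 4 and 5 and the induction hypothesis.

In the remaining case let $K\ne V$ be a strongly connected component with no entering edges. By induction the game on $K$ has a grounded equilibrium $e$. On $G-K$ define

$$u'_i(t,X)=u_i(t,X\cup A_t(e)).$$

A new seed of $t$ has a neighbour in $A_t(e)$, and this neighbour is reachable within $A_t(e)$ from an original seed of $t$. The sets $A_t(e)$ are disjoint. So a rainbow tripod of the new game would extend to one of the original game. By induction the new game therefore has a grounded equilibrium. Together with $e$, whose adopters we list first, it forms a grounded equilibrium on $G$.

Each recursive step splits or shrinks the node set, so there are fewer than $2n$ calls. Each uses Lemma 3 at most $|\mathcal P|+1$ times. Testing whether a value of a derived game is positive needs at most one such test in its parent game. Computing a value needs at most one value and one positivity test in the parent game. So every value costs $O(n)$ oracle calls, and the procedure is polynomial. ∎

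*Proof of Theorem 1.* The implication $(3)\Rightarrow(1)$ and the last claim follow from Theorem 2 and Section 2.3. The implication $(1)\Rightarrow(2)$ is trivial.

For $(2)\Rightarrow(3)$ we adapt the triangle example of [14]. Suppose $G$ has a tripod whose legs end at $x_1,x_2,x_3$, in this order along the cycle. The indices $1,2,3$ are read cyclically.

Give weight $\frac12$ to the edges of the cycle, $\frac13$ to the edges of the legs and $\frac1{12n}$ to all other edges. The other edges thus contribute less than $\frac1{12}$ to any payoff. Let all thresholds be $\frac14$. Put $P(x_k)=\{t_{k-1},t_k\}$. The other nodes of the $k$th leg, and the nodes of the cycle strictly between $x_k$ and $x_{k+1}$, get the product set $\{t_k\}$. The remaining nodes get $\{t_1\}$.

Consider an equilibrium. All nodes of the $k$th leg before $x_k$ play $t_k$. A node between $x_k$ and $x_{k+1}$ plays $t_k$ iff its predecessor on the cycle does. So at $x_{k+1}$ the weight supporting $t_{k+1}$ lies in $[\frac13,\frac5{12})$. The weight supporting $t_k$ is at least $\frac12$ if $x_k$ plays $t_k$, and less than $\frac1{12}$ otherwise.

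Hence $x_{k+1}$ plays $t_{k+1}$ iff $x_k$ does not play $t_k$. This cannot hold for all three values of $k$. ∎

### 3.5 Recognition

**Theorem 6.** *One can decide in polynomial time whether a graph contains a tripod.*

*Proof.* Take ranks with respect to the set $R$ of source nodes, and delete the nodes unreachable from $R$.

Suppose that for some $x$ the set $D$ of other nodes reachable from $R$ only through $x$ is non-empty. Every edge entering $D$ starts at $x$, and every node of $D$ is reachable from $x$ within $D\cup\{x\}$. Contract $D$ into $x$. The source nodes do not change and all nodes remain reachable. As in Lemma 5, a tripod of the contracted graph yields one of the original graph.

Conversely, take a tripod of the original graph. No leg ends in $D$. Otherwise this leg would contain $x$ before its end, so the cycle would avoid $x$ and hence lie in $D$, and all three legs would contain $x$. So the nodes of the tripod in $D$, if any, form the interior of a single path from $x$ to another node. Replacing this path by an edge gives a tripod of the contracted graph.

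Repeat such contractions as long as possible. By Menger's theorem every two nodes then have rank $2$. By (1), if every three consecutive nodes of a cycle have rank $2$, then so does the whole cycle. Hence a tripod exists iff there are edges $p\to x\to q$ such that $\rho(\{p,x,q\})=3$ and some path from $q$ to $p$ avoids $x$. For each triple this takes one maximum flow computation and one search. ∎

## 4 Nash equilibria: special cases

Acyclic graphs and graphs without source nodes contain no tripod. If each source node offers one of two fixed products, we can normalize so that only these two have seeds. So Theorem 2 yields the existence results of [14]. It also gives an exact answer when the products of the source nodes are known.

**Corollary 7.** *Fix a graph and a single product for each source node. All social network games with these data have a Nash equilibrium iff there is no tripod whose source nodes have three different products.*

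*Proof.* Sufficiency follows from Theorem 2. For necessity use the construction in the proof of Theorem 1, in which the product sets outside the tripod play no role. ∎

**Example 8.** Take an undirected tree and attach any number of new source nodes to each of its nodes. Replace each tree edge $\{v,w\}$ by an arbitrary directed graph on $v$, $w$ and fresh nodes, none of the fresh nodes being a source node. Every cycle lies in one of these graphs, and all its legs from source nodes meet $\{v,w\}$. So there is no tripod. Thus an equilibrium is guaranteed even though arbitrarily many products may compete within one strongly connected component.

Theorem 2 also applies to the games of [2, 3], in which abstaining is not allowed. Add a constant to make all payoffs positive, and select for each player a product that is best for it in isolation. An equilibrium then exists unless some cycle has three disjoint legs starting at players with three different selections.

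## 5 Finite improvement property: general case

Guaranteeing convergence is much more restrictive than guaranteeing existence.

**Theorem 9.** *For a graph $G$ the following are equivalent.*

1. *Every social network game on $G$ has the FIP.*
2. *Every social network game on $G$ has the FBRP.*
3. *Every cycle of $G$ has length two.*

*Proof.* The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. We use a rotating path as in [14]. Given a longer cycle, take one product $t$, thresholds $\frac14$, and weights $\frac12$ on the cycle and $\frac1{12n}$ elsewhere. The unique best response of a node on the cycle is the strategy of its predecessor. Start with exactly one node of the cycle playing $t$. Let its successor adopt $t$, and then let the node itself switch to $t_0$. This can be repeated forever.

$(3)\Rightarrow(1)$. Disregard the edges of weight $0$, keeping the payoffs. Given an infinite improvement path, take the first strongly connected component $K$, in a topological order, in which infinitely many moves occur. From some moment on the payoff of each $i\in K$ has the form

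$$f_i(s_i)+\sum_{j\in N(i)\cap K}w_{ji}\,[s_j=s_i\ne t_0].$$

Each edge within $K$ lies on a cycle, so its reverse is present, and the underlying undirected graph on $K$ is a tree. Hence there are numbers $\lambda_i>0$ with $\lambda_iw_{ji}=\lambda_jw_{ij}$ on all its edges. Consider the weighted potential [11]

$$\sum_{i\in K}\lambda_if_i(s_i)+\sum_{\{i,j\}}\lambda_iw_{ji}\,[s_i=s_j\ne t_0],$$

where the second sum ranges over the tree edges. It strictly increases with every further move in $K$, a contradiction. ∎

## 6 Finite improvement property: simple cycles

On a longer cycle the answer depends on the game. The FBRP can then be decided in time $O(n|\mathcal P|)$ [14]. The complexity of the FIP is the open problem posed in [14, Section 9].

**Theorem 10.** *Deciding whether a social network game on a simple cycle has the FIP is PSPACE-complete. This holds even if all weights equal $\frac14$ and the thresholds come from a fixed set of six numbers.*

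The FIP fails iff some sequence of improvements returns to its starting point. Such a sequence can be guessed step by step, so the problem is in PSPACE by Savitch's theorem. For hardness we make the cycle act as a channel that rewrites a circulating word.

### 6.1 A tiling problem

We use a variant of corridor tiling [5]. An instance consists of disjoint finite sets $T_1,\dots,T_m$ of *tiles* and relations

$$\mathit{Hor}\subseteq\bigcup_{j<m}T_j\times T_{j+1},\qquad \mathit{Ver}\subseteq\bigcup_{j\le m}T_j\times T_j.$$

A *row* is a tuple in $T_1\times\dots\times T_m$ whose consecutive entries are related by $\mathit{Hor}$. A row $r'$ *follows* $r$ if $(r_j,r'_j)\in\mathit{Ver}$ for all $j$. An *infinite tiling* is an infinite sequence of rows, each following the previous one.

**Lemma 11.** *Deciding whether an infinite tiling exists is PSPACE-hard.*

*Proof.* Take a deterministic polynomial space machine and an input. Consider words of a fixed polynomial length $m$ that consist of a configuration and a binary counter whose range exceeds the number of configurations. Write $x\vdash y$ in two cases:

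- $x$ contains the accepting state, and $y$ is the initial configuration with counter $0$;
- $y$ contains the successor of the configuration in $x$, and its counter is larger by one.

An infinite $\vdash$-sequence has infinitely many steps of the first kind. So it exists iff the machine accepts.

The pairs $x\vdash y$, read column by column, are recognized by a nondeterministic finite automaton constructible in polynomial time. Let $T_j$ be a copy of its set of transitions. In $T_1$ keep only those leaving an initial state, and in $T_m$ only those entering a final state. Let $\mathit{Hor}$ match the states, and let $\mathit{Ver}$ match the second symbol of a tile with the first symbol of the next. ∎

### 6.2 The network

The cycle consists of *gates* and *relays*. The gates form two *layers* $\ell=0,1$, placed one after the other. Layer $\ell$ consists, in this order, of a *start gate* $b_\ell$, one *tile gate* for each tile of $T_1$, then of $T_2$, and so on, and an *end gate* $e_\ell$. Between every two consecutive gates there is a *buffer* of $m+3$ relays.

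Each product is a pair of distinct gates, its *maker* and its *user*. It is available at exactly the nodes of the path from its maker to its user. At the interior nodes of this path we call it a *transit* product. There are three kinds of products.

- *Markers:* $\alpha_\ell=(e_{1-\ell},b_\ell)$ and $\beta_\ell=(b_\ell,e_\ell)$.
- *Horizontal products*, within each layer: $(b_\ell,\tau)$ for $\tau\in T_1$, $(\sigma,\tau)$ for $(\sigma,\tau)\in\mathit{Hor}$, and $(\sigma,e_\ell)$ for $\sigma\in T_m$.
- *Vertical products:* $(\sigma,\tau)$ for $(\sigma,\tau)\in\mathit{Ver}$, with $\sigma$ taken in either layer and $\tau$ in the other.

Each available product $t$ has a *height* $h_i(t)$ at node $i$. Transit products have height $0$. The other heights are as follows.

| gate | products it uses | products it makes |
|---|---|---|
| start | marker: 3 | marker: 6, horizontal: 7 |
| tile | vertical: 3, horizontal: 6 | vertical: 9, horizontal: 10 |
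| end | marker: 3, horizontal: 6 | marker: 9 |

All weights are $\frac14=\frac5{20}$, and $\theta(i,t)=1-h_i(t)/20$. The network can be built in polynomial time.

All products have negative payoffs, so a player who reaches $t_0$ never moves again. Call a move between products a *copy* if the player takes the current product of its predecessor. Comparing payoffs gives two rules.

- **(R1)** A copy is an improvement iff it lowers the height by less than $5$, or does not lower it.
- **(R2)** Any other move between products is an improvement iff it raises the height, and raises it by more than $5$ in case the predecessor holds the old product.

Theorem 10 follows from Lemma 11 and the next two lemmas, since PSPACE is closed under complement.

### 6.3 From tilings to improvement paths

**Lemma 12.** *If an infinite tiling exists, then so does an infinite improvement path.*

*Proof.* By (R1) a relay can copy any product available to it. We use a buffer as a queue for a word of at most $m+2$ products, and skip a copy whenever the node already holds the product.

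Number the relays of a buffer in the direction of the cycle. The gate before the buffer *sends* the $i$th letter by holding it while it is copied along to relay $m+3-i$. This leaves the last relay untouched. Later the letters are moved, one at a time and in order, to the last relay, where the next gate can copy them.

Let $r^-,r,r^+$ be consecutive rows of the tiling, with $r$ taken in layer $\ell$ and the other two in layer $1-\ell$. Put $v_j=(r^-_j,r_j)$ and $v'_j=(r_j,r^+_j)$. Let $q_1,\dots,q_{m+1}$ be the horizontal products joining consecutive gates of $b_\ell,r_1,\dots,r_m,e_\ell$.

Suppose the buffer before $b_\ell$ holds $\alpha_\ell v_1\cdots v_m$. We maintain two conditions between the turns of the gates. Every tile gate is at height at most $3$, and every other gate at height $0$. The last relay before each end gate holds a horizontal product used by that gate. The initial joint strategy can be chosen in this way.

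The gates of the layer now take turns. Each copies and sends on the transit letters of its word. A tile gate outside $r$ receives only such letters. The other gates act as follows.

- The gate $b_\ell$ moves to $\beta_\ell$ and then to $q_1$, sending both, and copies $\alpha_\ell$. The word it sends is $\beta_\ell q_1v_1\cdots v_m$.
- The gate $r_j$ receives $\beta_\ell v'_1\cdots v'_{j-1}q_jv_j\cdots v_m$. On reaching $q_j$ it moves to $v'_j$ and then to $q_{j+1}$, sending both, and copies $q_j$ and $v_j$. So it replaces $q_jv_j$ by $v'_jq_{j+1}$.
- The gate $e_\ell$ receives $\beta_\ell v'_1\cdots v'_mq_{m+1}$. It first moves to $\alpha_{1-\ell}$ and sends it. Then it copies the horizontal product waiting in the last relay, copies $\beta_\ell$, and passes on $v'_1,\dots,v'_m$. The letter $q_{m+1}$ is left waiting in the last relay.

Each first rise is by at least $6$. Each second rise leaves a product unavailable to the predecessor. Each copy lowers the height by at most $4$. So all these moves are improvements.

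Both conditions are preserved, and the buffer before $b_{1-\ell}$ now holds $\alpha_{1-\ell}v'_1\cdots v'_m$. Hence we can continue forever. ∎

### 6.4 From improvement paths to tilings

An arbitrary improvement path may start anywhere and may overwrite letters before they are copied. We show that an infinite one nevertheless encodes a tiling.

**Lemma 13.** *If an infinite improvement path exists, then so does an infinite tiling.*

*Proof.* Fix such a path. If a node stops moving, then eventually so does its successor. Hence all nodes move infinitely often, and $t_0$ never occurs. Below, *late* means that finitely many initial objects are excluded.

A *spell* of a node is a maximal time interval during which it holds one product. A copy *reads* the current spell of the predecessor. No spell is read twice, because during it every move of the successor raises the successor's payoff.

The *input* of a gate $g$ is the sequence of spells of the relay just before it. Its *output* is the input of the next gate $g^+$. By (R2) every move to height $0$ is a copy. So the late output spells trace back through the buffer to distinct spells of $g$, in the same order. We call these spells of $g$ *delivered*. Their products are transit at $g$ or made by $g$, and consecutive delivered spells have different products.

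A *firing* of $g$ is a maximal run of its spells whose products are made by $g$. These products are unavailable to the predecessor of $g$. So (R1), (R2) and the table of heights give the following.

- **(F1)** Heights strictly increase within a firing.
- **(F2)** A firing ends with a copy, called its *trigger*. This is a copy of a marker at a start gate, and of a horizontal product used by $g$ at any other gate.
- **(F3)** After a firing of a tile gate or an end gate, the first move to a height below $6$ is a copy of a product of height $3$.

*Step 1. Some input has infinitely many marker spells.*

If a gate fires finitely often, then the products it makes have finitely many spells in each input. Suppose the claim is false. By (F2) the start gates fire finitely often. By (F2) and induction along each layer, so do all gates. Then the inputs are finite, a contradiction.

*Step 2. Eventually no marker is lost.*

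To each late delivered marker spell $\mu$ of a gate $g$ we assign a copy by $g$, together with the input marker spell that it reads:

- at a tile gate, the copy that begins $\mu$;
- at a start gate, the trigger of the firing containing $\mu$;
- at an end gate, the copy given by (F3).

The assigned copy occurs no earlier than the beginning of $\mu$, and before every later transit spell of $g$. It also occurs before the next delivered marker spell. At a start gate this follows from (F1). At an end gate it holds because two delivered marker spells are separated by a delivered transit spell. So the assignment is injective and preserves the order.

Let $M_g(k)$ count the marker spells in the input of $g$ that have begun by time $k$. Let $U_g(k)$ count those among them that are never assigned. At any time at most one delivered marker spell is waiting for its assigned copy. Hence there is a constant $L$ with

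$$M_{g^+}(k)\le M_g(k)-U_g(k)+L\qquad\text{for all } g \text{ and } k.$$

Summing over the gates shows that each $U_g$ is bounded. By Step 1 and the same inequalities, each $M_g$ is unbounded. So, apart from finite initial segments, the assignment is an order-preserving bijection between the marker spells of the output and of the input of $g$.

A *round* of an input consists of the spells strictly between two consecutive marker spells. By the bijection, each late round of the output of $g$ corresponds to a round of its input, which we call its *parent*.

*Step 3. Late rounds have the following properties.*

(a) *A spell of an output round whose product is transit at the gate is a copy of a spell of the parent.* Indeed, the gate copies it between the copies assigned to the two surrounding markers.

(b) *If an output round of a tile gate contains a product made by it, then the parent contains a horizontal and a vertical product used by it.* Markers are transit at a tile gate. So the firing, and the copies given by (F2) and (F3), lie between the copies of the two surrounding markers.

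(c) *An output round of a tile gate has at most as many horizontal spells as its parent.* The transit ones are copies. The others lie in distinct firings by (F1), so they have distinct triggers, which read horizontal spells of the parent.

(d) *An output round of a start gate has at most one horizontal spell.* The trigger of a late firing reads a marker spell that is assigned, by Step 2. As no spell is read twice, this firing contains a delivered marker spell. By (F1) the marker comes first and is followed by at most one horizontal spell. No horizontal product is transit at a start gate.

(e) *An input round of an end gate has a horizontal spell.* Between the copies assigned to two consecutive delivered markers lies the firing of the second one, and hence also its trigger.

*Step 4. Extracting the rows.*

Take a late input round of $e_\ell$ and follow its parents back to the output of $b_\ell$. Call this sequence of rounds a *pass*. By (c), (d) and (e), each of its rounds has exactly one horizontal spell.

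Call a tile gate *active* in the pass if it is the user of the horizontal product in its input round. By (b) an inactive gate outputs nothing that it makes, so by (a) it leaves the horizontal product unchanged. By (a) an active gate replaces the horizontal product by one that it makes. Hence the active gates form a row $r$.

By (b) the input round of $r_j$ contains a vertical product $(\sigma_j,r_j)$. By (a) we can trace it back, through $b_\ell$ and $e_{1-\ell}$, to an output round of its maker $\sigma_j$. For all $j$ these rounds belong to the same pass of layer $1-\ell$, namely the one obtained by continuing to take parents. By (b) each $\sigma_j$ is active in that pass. So its row is $(\sigma_1,\dots,\sigma_m)$, and $r$ follows this row.

Taking a parent shifts the index of a round by a bounded amount. So by starting late enough we can repeat this argument any given number of times. Thus there are arbitrarily long sequences of rows, each following the previous one. A long enough one repeats a row, which yields an infinite tiling. ∎

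This completes the proof of Theorem 10.

## 7 Concluding remarks

### 7.1 Summary of the results

The table gives the exact condition under which every social network game on a graph has the listed property.

| property | condition on the graph |
|---|---|
| a Nash equilibrium exists | no tripod |
| a Nash equilibrium is reachable from $(t_0,\dots,t_0)$ | no tripod |
| FBRP | no cycle of length at least 3 |
| FIP | no cycle of length at least 3 |

For a given game on a simple cycle, deciding the FIP is PSPACE-complete. This supplies the missing entry in the table of results of [14].

### 7.2 Final comments

The strategy $t_0$ plays no role in the reduction of Section 6. So Theorem 10 also holds for the games with obligatory product selection of [2]. It holds for the coordination games with bonuses of [3] as well, by taking all weights equal to $5$ and the heights as bonuses.

We have not characterized the graphs that guarantee weak acyclicity, that is, reachability of an equilibrium from every joint strategy. The absence of tripods does not suffice. A cycle whose nodes already share a product can behave like a source node, as an example in [14] shows. The corresponding question for strong equilibria also remains open.
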